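\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\crit}{\mathscr{C}}
\newcommand{\Sr}{\mathscr{S}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\sz}[1]{\langle #1\rangle}
\newcommand{\tl}{\tilde}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{convention}{Convention}
\newtheorem*{standing}{Standing Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{reduction}[theorem]{Reduction}
\numberwithin{equation}{section}

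\begin{document}

\title{Short Proofs for the Critical Locus and the Rigidity\\
of Foliations of Complex H\'enon Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Lyubich and Robertson on H\'enon maps
close to a hyperbolic polynomial with connected Julia set and simple critical
points. The first says that the critical locus consists of the iterates of
finitely many punctured disks. We obtain it from a recursion for the slopes of
the two natural foliations and Rouch\'e's theorem. The second says that a
conjugacy respecting both foliations is, up to an iterate, a holomorphic or
antiholomorphic affine map wherever both foliations are defined. The original
proof treats degree two and uses computer algebra. Ours uses the argument
principle and Liouville's theorem, and works in every degree.
\end{abstract}

\tableofcontents

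\section*{Introduction}
\addcontentsline{toc}{part}{Introduction}

A complex H\'enon map is an automorphism of $\C^2$ of the form
\[
 f(x,y)=\bigl(p(x)-ay,\;x\bigr),
\]
with $p$ a monic polynomial of degree $d\ge2$ and $a\neq0$. The basic theory
can be found in \cite{FM}, \cite{HOV1} and \cite{BS1}. The sets $U^+$ and $U^-$
of points escaping in forward and in backward time carry natural holomorphic
foliations $\F^+$ and $\F^-$. The curve along which they are tangent is the
\emph{critical locus}; see \cite{BS5}.

Let $p$ be hyperbolic, with connected Julia set and simple critical points, and
let $a$ be small. Lyubich and Robertson \cite{LR} proved that the critical locus
is then made of the iterates of $d-1$ punctured disks, one for each critical
point of $p$. They deduced that a quadratic map of this kind, together with its
two foliations, is \emph{rigid}. Their description is used in \cite{T}, and the
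disconnected case is treated in \cite{F}, \cite{FL} and \cite{FRT}. We know of
no other proof of either theorem. Here we prove both
(Theorems~\ref{thm:locus} and~\ref{thm:rigid}), the second in all degrees.

\medskip
The paper is organized as follows.

In Section~\ref{sec:fol} we recall the foliations and observe that their slopes
$s^\pm$ satisfy a continued fraction recursion. In these terms the critical
locus has the equation $p'(y)=s^++s^-\circ f^{-1}$.

In Section~\ref{sec:locus} we show that the right side of this equation is
$O(a)$ on a whole fundamental domain of $f$ in $U^+\cap U^-$. So Rouch\'e's
theorem finds all the components at once. This replaces the analysis of the
degenerate map $a=0$, the crossed mappings of \cite{HOV2}, the inclination
lemma, the index count on stable manifolds, and the Bedford--Smillie lamination
theorem, all of which enter the proof in \cite{LR}. Bounds on slopes are
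a form of invariant cone field. Cone fields were applied to the critical locus
of horseshoes by Firsova, Radu and Tanase \cite{FRT}, and trapping the
components in horizontal tubes goes back to \cite{LR}.

Section~\ref{sec:hol} records the holonomy of a primary component.

In Section~\ref{sec:rigid} we prove rigidity. We begin as in \cite{LR}: a
conjugacy preserves the critical locus and is equivariant there for two circle
actions. From that point the proofs differ. One application of the argument
principle shows that the conjugacy is linear in the natural coordinates. A
growth estimate then shows that it is at bounded distance from an affine map,
and Liouville's theorem finishes the proof. This replaces the invariant line
field argument and the Gr\"obner basis computations of \cite{LR}. Green and
B\"ottcher functions are compared in a similar spirit in \cite{BPV}, \cite{CD}
and \cite{P}. Those papers start from a map holomorphic on all of $\C^2$ or of
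$U^+$, and we do not use their results.

Apart from classical analysis, we rely only on the standard facts listed in
Section~\ref{sec:green} and, for Proposition~\ref{prop:boundary} alone, on the
$\lambda$-lemma. No result of \cite{LR} is assumed.

\begin{convention}
We write $z=(x,y)$, $\sz z=1+|x|+|y|$ and $\D_r=\{t\in\C:|t|<r\}$, with
$\D=\D_1$. Constants implied by $O(\cdot)$, $\lesssim$ and $\asymp$ may depend on
the maps, but not on the point.
\end{convention}

\part{Foliations}

\section{The Foliations and their Slopes}\label{sec:fol}

In this section $p$ is any monic polynomial of degree $d\ge2$, and
$0<|a|\le 1/2$.

\subsection{The Functions $\varphi_\pm$ and $G^\pm$}\label{sec:green}

Put $y_n=y\circ f^n$. Then $y_0=y$, $y_1=x$, and
\begin{equation}\label{eq:rec}
 y_{n+1}+a\,y_{n-1}=p(y_n)\qquad(n\in\Z).
\end{equation}
Choose $R\ge4$ such that $|p(t)-t^d|+|t|\le|t|^d/2$ for $|t|\ge R$, and let
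\[
 V^+=\{|x|>\max(|y|,R)\},\qquad V^-=\{|y|>\max(|x|,R)\},\qquad
 \Sigma=\{|x|=|y|>R\}.
\]
By \eqref{eq:rec}, $f^{\pm1}$ maps $V^\pm\cup\Sigma$ into $V^\pm$. The products
\begin{equation}\label{eq:prod}
 \varphi_+=y_1\prod_{n\ge1}\Bigl(\frac{y_{n+1}}{y_n^d}\Bigr)^{1/d^n},\qquad
 \varphi_-=y_0\prod_{n\ge1}\Bigl(\frac{a\,y_{-n}}{y_{1-n}^d}\Bigr)^{1/d^n},
\end{equation}
taken with principal branches, converge on $V^+$ and $V^-$ respectively. They
satisfy $\varphi_+\circ f=\varphi_+^d$ and
$\varphi_-\circ f^{-1}=\varphi_-^d/a$. The fractions in \eqref{eq:prod} are
$1+O(1/|y_n|)$ and $1+O(1/|y_{1-n}|)$, so
\begin{equation}\label{eq:asym}
 \varphi_+=x+O(1)\ \text{ on }V^+,\qquad \varphi_-=y+O(1)\ \text{ on }V^-.
\end{equation}

We use the following standard facts \cite{FM,HOV1,BS1}. The escaping sets are
$U^\pm=\bigcup_{n\ge0}f^{\mp n}(V^\pm)$, and the complement of $U^+\cup U^-$ is
compact. The Green functions $G^\pm$ are continuous on $\C^2$, positive and
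pluriharmonic on $U^\pm$, and zero elsewhere. They satisfy
$G^\pm\circ f^{\pm1}=d\,G^\pm$, and
\[
 G^+=\log|\varphi_+|\ \text{ on }V^+,\qquad
 G^-=\log|\varphi_-|-\tfrac1{d-1}\log|a|\ \text{ on }V^-.
\]
Finally,
\begin{equation}\label{eq:size}
 \max(G^+,G^-)=\log\sz z+O(1)\quad\text{on }\C^2 .
\end{equation}

\subsection{Slopes and Leaves}

If $z\in U^+$, then $f^n(z)$ is the center of a ball in $V^+$ whose radius tends
to infinity with $n$. By \eqref{eq:asym} and the Cauchy estimates, the
differential of $\varphi_+$ at $f^n(z)$ tends to $dx$. Hence the functions
$\varphi_+\circ f^n$ are submersions, and their level sets define an invariant
foliation $\F^+$ of $U^+$. In the same way the functions $\varphi_-\circ f^{-n}$
define $\F^-$ on $U^-$. The function $G^\pm$ is constant on each leaf of
$\F^\pm$.

Define the \emph{slopes} $s^\pm\colon U^\pm\to\C\cup\{\infty\}$ by
\[
 s^+=\frac{dx}{dy}\ \text{ along }\F^+,\qquad
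 s^-=a\,\frac{dy}{dx}\ \text{ along }\F^- .
\]
We have just seen that $s^\pm(f^{\pm n}(z))\to0$ as $n\to+\infty$.
Differentiating \eqref{eq:rec} along a leaf gives
\begin{equation}\label{eq:slope}
 s^+=\frac{a}{p'(x)-s^+\circ f},\qquad s^-=\frac{a}{p'(y)-s^-\circ f^{-1}} .
\end{equation}
In particular $dx/dy=p'(y)-s^-\circ f^{-1}$ along $\F^-$. So wherever $s^+$ and
$s^-\circ f^{-1}$ are finite, the \emph{critical locus}
$\crit\subset U^+\cap U^-$, that is, the tangency locus of $\F^+$ and $\F^-$, is
given with multiplicities by
\begin{equation}\label{eq:crit}
 p'(y)=s^++s^-\circ f^{-1}.
\end{equation}

Let $\Sr$ be the group of all $\omega$ with $\omega^{d^n}=1$ for some $n$. It is
countable and dense in the unit circle. The next lemma is well known.

\begin{lemma}\label{lem:leaves}
Points $z,z'\in V^\pm$ lie on the same leaf of $\F^\pm$ if and only if
$\varphi_\pm(z)/\varphi_\pm(z')\in\Sr$.
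\end{lemma}

\begin{proof}
We treat $\F^+$; the other case is the same. A path in a leaf is mapped into
$V^+$ by some $f^n$, and $\varphi_+$ is constant on its image. This proves
necessity. Conversely, suppose the ratio lies in $\Sr$. For large $n$ the points
$f^n(z)$ and $f^n(z')$ then lie in one set
$\{\varphi_+=\zeta,\ |y|<|\zeta|/2\}$, with $\zeta$ large. By \eqref{eq:asym}
and Rouch\'e's theorem this set is a graph over the disk $|y|<|\zeta|/2$, so it
is connected.
\end{proof}

\part{The Critical Locus}

\section{Components of the Critical Locus}\label{sec:locus}

\subsection{Trapping the Slopes}

Let $p$ be hyperbolic, with connected Julia set and simple critical points.
Every critical orbit converges to an attracting cycle. So there is a compact set
$P$ whose interior contains $p(P)$ and all the critical points: take a union of
suitable small disks around the cycles and around finitely many points of the
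critical orbits. Enlarge $R$ so that $P\subset\D_R$. Then choose $\delta>0$ so
small that
\begin{itemize}
\item $\dist(p(P),\C\setminus P)>\delta$;
\item $\{|p'|\le2\delta\}$ is a disjoint union of closed topological disks
$\overline{D}_c\subset\inter P$, one around each critical point $c$.
\end{itemize}

\begin{standing}
From now on $p$ is as above and $0<|a|<a_0=\min(\delta^2,\,\delta/R,\,1/2)$.
\end{standing}

\begin{lemma}\label{lem:trap}
On $U^+\setminus V^-$ we have $x\notin P$ and $|s^+|\le|a|/\delta$. On $V^-$ we
have $|s^-|\le|a|/\delta$.
\end{lemma}

\begin{proof}
Since $|a|R<\delta$, the map $f$ sends $P\times\overline\D_R$ into itself. A
point outside $V^-$ with $x\in P$ belongs to this set, so it is not in $U^+$.

Hence $|p'(x)|>2\delta$ on the forward invariant set $U^+\setminus V^-$. By
\eqref{eq:slope}, at a point $z$ of this set the bound $|s^+(f(z))|\le\delta$
implies $|s^+(z)|\le|a|/\delta<\delta$. Since $s^+(f^n(z))\to0$, backward
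induction along the orbit gives the bound on $s^+$. The same argument applies to
$s^-$, because $|p'(y)|>2\delta$ on the backward invariant set $V^-$.
\end{proof}

Let $\Omega=\{t\in\C:(t,0)\in U^+\}$.

\begin{lemma}\label{lem:graphs}
In $U^+\cap\{|y|<R\}$ the leaves of $\F^+$ are graphs $x=\ell_t(y)$ over $\D_R$,
where $\ell_t(0)=t\in\Omega$, and $(t,y)$ are global holomorphic coordinates.
The function $\varphi_+(t,0)$ extends to a biholomorphism
$\Phi\colon\Omega\to\C\setminus\overline\D$.
\end{lemma}

\begin{proof}
The leaves are the solutions of $dx/dy=s^+(x,y)$. Along a solution $G^+$ is a
positive constant and $|dx/dy|<\delta$. So over any path in $\D_R$ the solution
stays in a compact subset of $U^+$, and it extends to all of $\D_R$. This proves
the first assertion.

As $s^+$ is finite, the line $y=0$ is transverse to $\F^+$. Hence the harmonic
function $G^+(\cdot,0)\colon\Omega\to(0,\infty)$ is a proper submersion, and so
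a trivial fibration. By \eqref{eq:asym} its fiber is a single circle around
infinity. Thus this circle generates $\pi_1(\Omega)$, and $\varphi_+(t,0)$
continues to a single-valued function $\Phi$ with $\log|\Phi|=G^+(\cdot,0)$.
The map $\Phi$ is proper, and it has degree one near infinity.
\end{proof}

\subsection{Classification of the Components}

For a critical point $c$ of $p$ let $H_c=\crit\cap(\C\times D_c)$. These are the
\emph{primary components}.

\begin{theorem}\label{thm:locus}
Under the Standing Assumption the following hold.
\begin{enumerate}
\item Each $H_c$ is a smooth curve of multiplicity one, transverse to both
foliations. Its closure lies in $U^-$.
\item The function $\varphi_+$ extends from $H_c\cap V^+$ to a biholomorphism
$X\colon H_c\to\C\setminus\overline\D$. Thus $H_c$ is a punctured disk. At the
puncture $x$ has a simple pole and $y\to c$.
\item The curves $f^n(H_c)$, for $n\in\Z$ and $p'(c)=0$, are pairwise disjoint
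and are exactly the components of $\crit$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every orbit in $U^+\cap U^-$ leaves $V^-$ exactly once. So it has exactly one
point in
\[
 W=\bigl(U^+\cap f(V^-)\bigr)\setminus V^- .
\]
By Lemma~\ref{lem:trap},
\begin{equation}\label{eq:small}
 |s^++s^-\circ f^{-1}|\le 2|a|/\delta<2\delta\quad\text{on }W.
\end{equation}
By \eqref{eq:crit}, each point of $\crit\cap W$ therefore lies in some $H_c$.

Conversely, let $(x,y)\in U^+$ with $y\in P$. This point is not in $V^-$, so
$x\notin P$ and $|p(y)-x|>\delta$. Since $f^{-1}(x,y)=(y,(p(y)-x)/a)$ and
$\delta>|a|R$, we get
\begin{equation}\label{eq:tube}
 U^+\cap(\C\times P)\subset\{y\in P,\ |p(y)-x|\ge\delta\}\subset f(V^-).
\end{equation}
Hence $\crit\cap W=\bigcup_cH_c$. The middle set in \eqref{eq:tube} is closed,
so $\overline{H}_c\subset U^-$.

Now restrict \eqref{eq:crit} to the graph of $\ell_t$ over $\overline D_c$,
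which lies in $W$. We have $|p'|=2\delta$ on $\partial D_c$. By \eqref{eq:small}
and Rouch\'e's theorem there is exactly one solution $y=\eta(t)\in D_c$, and it
is simple. So in the coordinates $(t,y)$ the curve $H_c$ is the graph of a
holomorphic function $\eta$ on $\Omega$. It has multiplicity one and is
transverse to $\F^+$. It is then transverse to $\F^-$ too, since the foliations
are tangent along it. This proves (1).

Put $X=\Phi(t)$. This function agrees with $\varphi_+$ for large $x$, and hence
on the connected set $V^+\cap\{|y|<R\}$. As $X\to\infty$ on $H_c$ we have
$x=X+O(1)$. The right side of \eqref{eq:crit} then tends to $0$ by
\eqref{eq:slope} and Lemma~\ref{lem:trap}, so $y\to c$. This proves (2).

Finally, the sets $f^n(H_c)$ are disjoint, connected and open in $\crit$, and
they cover $\crit$. This proves (3).
\end{proof}

\subsection{The Boundary of a Primary Component}

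The next statement completes the description given in \cite{LR}; it is not
needed for rigidity. Let $K(p)$ be the filled Julia set of $p$, and let
$b\colon\C\setminus K(p)\to\C\setminus\overline\D$ be its B\"ottcher map. We use
the $\lambda$-lemma \cite{MSS,L}: a holomorphic motion over a disk of a subset
of the sphere extends to a jointly continuous holomorphic motion of its closure.

\begin{proposition}\label{prop:boundary}
The biholomorphism $X^{-1}\circ b\colon\C\setminus K(p)\to H_c$ depends
holomorphically on $a$, and it extends to a homeomorphism
$\C\setminus\inter K(p)\to\overline H_c$.
\end{proposition}

\begin{proof}
The product for $\varphi_+$ is holomorphic in $a\in\D_{a_0}$, and it equals
$b(x)$ at $a=0$. So the Laurent coefficients of $\Phi^{-1}$ at infinity are
holomorphic in $a$. The coefficients of the negative powers are at most $1$ in
modulus, by the area theorem. Thus $\Phi^{-1}\circ b$ is a holomorphic motion of
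$\C\setminus K(p)$ over $\D_{a_0}$. The graphs $\ell_t$ and the simple root
$\eta(t)$ are also holomorphic in $a$, which proves the first assertion.

By the $\lambda$-lemma, $\Phi^{-1}\circ b$ extends to a homeomorphism
$\C\setminus\inter K(p)\to\overline\Omega$. Next, $(y,t)\mapsto\ell_t(y)$ is a
holomorphic motion of $\Omega$ over $\D_R$. It extends to a continuous family of
disjoint graphs $\ell_t$, $t\in\overline\Omega$, with
$|\ell_t'|\le|a|/\delta$. Over $P$ these graphs lie in $f(V^-)$, by
\eqref{eq:tube}. So the equation
$p'(y)=\ell_t'(y)+s^-(f^{-1}(\ell_t(y),y))$ still has a unique root
$\eta(t)\in D_c$, and this root is continuous in $t\in\overline\Omega$. The map
$t\mapsto(\ell_t(\eta(t)),\eta(t))$ is continuous, injective and proper on
$\overline\Omega$. It is therefore a homeomorphism onto $\overline H_c$.
\end{proof}

\part{Rigidity}

\section{Holonomy of a Primary Component}\label{sec:hol}

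By \eqref{eq:tube} the function $Y=a\,\varphi_-\circ f^{-1}$ is defined on
$H_c$. At the puncture, \eqref{eq:asym} gives
\begin{equation}\label{eq:XY}
 X=x+O(1),\qquad Y=-x+O(1).
\end{equation}
So both $1/X$ and $1/Y$ are local coordinates there.

\begin{proposition}\label{prop:hol}
Points $z,z'\in H_c$ lie on one leaf of $\F^+$ if and only if
$X(z)/X(z')\in\Sr$. They lie on one leaf of $\F^-$ if and only if
$Y(z)/Y(z')\in\Sr$. Hence the holonomy maps of $H_c$ along $\F^+$ are the
rotations $X\mapsto\omega X$ with $\omega\in\Sr$. Near the puncture, those along
$\F^-$ are the rotations $Y\mapsto\omega Y$ with $\omega\in\Sr$.
\end{proposition}

\begin{proof}
Given $r>1$, a high iterate $f^n$ maps $H_c\cap\{|X|>r\}$ into $V^+$. On this
set $X^{d^n}=\varphi_+\circ f^n$, by analytic continuation. Now apply
Lemma~\ref{lem:leaves}. The last two assertions follow because a continuous
function with values in $\Sr$ is locally constant.
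\end{proof}

\section{Conjugacies Respecting the Foliations}\label{sec:rigid}

\subsection{Statement and First Reductions}

Let $f$ and $g(x,y)=(\tl p(x)-\tl ay,\,x)$ both satisfy the Standing
Assumption. We mark objects belonging to $g$ with a tilde. Let
$\kappa(x,y)=(\bar x,\bar y)$.

\begin{theorem}\label{thm:rigid}
Let $h\colon U^+\cup U^-\to\tl U^+\cup\tl U^-$ be a homeomorphism with
$h\circ f=g\circ h$. Assume that $h$ carries $U^\pm$ onto $\tl U^\pm$ and the
leaves of $\F^\pm$ onto the leaves of $\tl\F^\pm$. Then there are $k\in\Z$ and a
map $A(x,y)=(\alpha(x),\alpha(y))$, where $\alpha$ is a holomorphic or
antiholomorphic affine automorphism of $\C$, such that
\[
 A\circ f=g\circ A,\qquad\text{and}\qquad h=g^k\circ A\ \text{ on }U^+\cap U^- .
\]
\end{theorem}

Comparing coefficients in $A\circ f=g\circ A$ shows that $A$ is the identity or
$\kappa$ when $p$ and $\tl p$ both have the form $t^2+\mathrm{const}$. Also, $A$
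sends primary components to primary components. So we obtain the following.

\begin{corollary}\label{cor:quad}
Suppose in addition that $p$ and $\tl p$ have the form $t^2+\mathrm{const}$, and
that $h$ maps the primary component of $f$ to that of $g$. If $h$ preserves the
orientation of this component, then $g=f$ and $h$ is the identity on
$U^+\cap U^-$. Otherwise $g=\kappa\circ f\circ\kappa$ and $h=\kappa$ on
$U^+\cap U^-$.
\end{corollary}

These statements contain the rigidity theorems of \cite{LR}. There it is assumed
that $h$ sends puncture to puncture, and the conclusion is that $h$ is
holomorphic or antiholomorphic on $U^+\cap U^-$. In degree two, in the
orientation preserving case, it is further shown there that $g=f$ and that
$h\circ h$ is the identity on $U^+\cap U^-$.

\begin{reduction}\label{red:center}
Conjugating by translations along the diagonal, we may assume that $p$ and
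$\tl p$ are \emph{centered}, that is, their second highest coefficients vanish.
This does not change the Jacobians or the slopes, and the critical points stay
simple. We take $V^\pm$, $\varphi_\pm$, and near the punctures $X$ and $Y$, to
be those of the centered maps. The description of the components of $\crit$ and
of their punctures is unaffected, and so is \eqref{eq:XY}.
\end{reduction}

The next lemma is the topological invariance of tangencies, which \cite{LR}
attributes to Buzzard \cite{Bu}.

\begin{lemma}\label{lem:tang}
We have $h(\crit)=\tl\crit$.
\end{lemma}

\begin{proof}
Let $z\in U^+\cap U^-$. For large $n$ the maps
\begin{equation}\label{eq:Psi}
 \Psi=(\varphi_+\circ f^n,\ \varphi_-\circ f^{-n}),\qquad
 \tl\Psi=(\tl\varphi_+\circ g^n,\ \tl\varphi_-\circ g^{-n})
\end{equation}
are defined near $z$ and $h(z)$. An injective holomorphic map between open
subsets of $\C^2$ has nonzero Jacobian. So $z\notin\crit$ if and only if $\Psi$
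is injective near $z$, and likewise for $g$.

On a small connected piece of a leaf of $\F^\pm$, the corresponding component of
$\tl\Psi\circ h$ is continuous. It takes countably many values there by
Lemma~\ref{lem:leaves}, so it is constant. Thus $\Psi(z')=\Psi(z'')$ implies
$\tl\Psi(h(z'))=\tl\Psi(h(z''))$ for $z',z''$ near $z$. Hence
$h(z)\notin\tl\crit$ implies $z\notin\crit$. The converse follows by symmetry.
\end{proof}

\begin{lemma}\label{lem:nonlin}
There is a critical point $c$ such that $Y/X$ is not constant near the puncture
of $H_c$.
\end{lemma}

\begin{proof}
Let $x\to\infty$ with $y$ bounded. Since $p$ is centered, \eqref{eq:prod} gives
$X=y_1+O(1/x)$ and $Y=ay_{-1}+O(1/x)$. By \eqref{eq:rec}, $X+Y\to p(c)$ at the
puncture of $H_c$. If $Y/X$ is constant, then $X+Y\equiv0$ by \eqref{eq:XY}, and
so $p(c)=0$. If this happens for every $c$, then $p$ has $d-1$ double roots.
This forces $d=2$ and $p(t)=t^2$.

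In this last case we need one more term. By \eqref{eq:slope} and
Lemma~\ref{lem:trap},
\[
 s^+=\frac a{2x}+O(x^{-2}),\qquad s^-\circ f^{-1}=-\frac{a^2}{2x}+O(x^{-2}).
\]
So \eqref{eq:crit} gives $y=(a-a^2)/(4x)+O(x^{-2})$ on $H_0$. The first two
factors of each product in \eqref{eq:prod} give
\[
 X=x-\frac{ay}{2x}-\frac a{4x^2}+O(x^{-3}),\qquad
 Y=y^2-x+\frac{a^2y}{2x}-\frac{a^5}{4x^2}+O(x^{-3}).
\]
Therefore
\[
 X+Y=-\frac{a\,\bigl(4+a(1-a)^2+4a^4\bigr)}{16x^2}+O(x^{-3}),
\]
and the numerator is nonzero for $0<|a|\le1/2$.
\end{proof}

\begin{remark}
The case of constant $Y/X$ also arises in \cite{LR}, as Case~1 in the proof of
the general rigidity theorem. The argument there transports $\varphi_-$ along
leaves of $\F^+$, a step we could not justify. Lemma~\ref{lem:nonlin} takes its
place.
\end{remark}

\begin{reduction}\label{red:iter}
Fix $c$ as in Lemma~\ref{lem:nonlin}. By Lemma~\ref{lem:tang} and
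Theorem~\ref{thm:locus}, we may replace $h$ by $g^{-k}\circ h$ and assume that
$h(H_c)=\tl H$ is a primary component of $g$. Each set $\tl H\cap\{|x|\le r\}$
is relatively compact in $\tl U^-$, so its preimage under $h$ is bounded. Hence
$h$ sends the puncture of $H_c$ to the puncture of $\tl H$. Replacing $g$ and
$h$ by $\kappa\circ g\circ\kappa$ and $\kappa\circ h$ if necessary, we may also
assume that $h\colon H_c\to\tl H$ preserves orientation.
\end{reduction}

\subsection{Two Circle Actions}

\begin{proposition}\label{prop:linear}
There is $\beta\ne0$ such that $\tl X\circ h=\beta X$ and
$\tl Y\circ h=\beta Y$ near the puncture of $H_c$.
\end{proposition}

\begin{proof}
Let $\hh$ be the map $h\colon H_c\to\tl H$ written in the coordinates $1/X$ and
$1/\tl X$. Let $\kk$ be the same map in the coordinates $1/Y$ and $1/\tl Y$.
Then $\tl\sigma\circ\hh=\kk\circ\sigma$, where $\sigma$ and $\tl\sigma$ are the
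changes of coordinate. Both have the form $-\zeta+O(\zeta^2)$, and $\sigma$ is
not linear by the choice of $c$.

Let $\omega\in\Sr$. By Lemma~\ref{lem:leaves} the ratio
$\hh(\omega\zeta)/\hh(\zeta)$ lies in the countable set $\tl\Sr$, so it does not
depend on $\zeta$. By density this is true for all $|\omega|=1$. The ratio is
then a continuous injective character of the circle, so it equals
$\omega^{\pm1}$. It equals $\omega$ because $h$ preserves orientation. The same
reasoning applies to $\kk$. Hence $\hh(\zeta)=\lambda(|\zeta|)\,\zeta$ and
$\kk(\zeta)=\mu(|\zeta|)\,\zeta$, with $\lambda$ and $\mu$ continuous and
nonzero.

Fix a small $r>0$ and consider
\[
 E(\zeta)=\frac{\tl\sigma(\lambda(r)\,\zeta)}{\sigma(\zeta)} .
\]
This function is holomorphic near $\overline\D_r$, and on $\partial\D_r$ it
equals $\mu(|\sigma(\zeta)|)$. So the loop $E|_{\partial\D_r}$ factors through
the interval $|\sigma|(\partial\D_r)$, and is contractible within its own image.
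By the argument principle, $E(\D_r)\subset E(\partial\D_r)$. The set on the
right has zero area, so $E$ is constant. Since $E(0)=\lambda(r)$, we get
\[
 \tl\sigma(\lambda(r)\,\zeta)=\lambda(r)\,\sigma(\zeta)\qquad(|\zeta|\le r).
\]
Choose $n\ge2$ such that $\zeta^n$ has a nonzero coefficient in $\sigma$.
Comparing coefficients shows that $\lambda(r)^{n-1}$ does not depend on $r$. So
$\lambda$ is a constant $1/\beta$ near $0$. Then
$\mu(|\sigma(\zeta)|)=1/\beta$ as well.
\end{proof}

\subsection{From the Critical Locus to the Whole Space}

Put $\gamma=a\beta/\tl a$ and $u_n=y_n\circ h$, where on the right $y_n$ is
formed with $g$. Thus $h=(u_1,u_0)$, $u_n=u_0\circ f^n$, and
\begin{equation}\label{eq:urec}
 u_{n+1}+\tl a\,u_{n-1}=\tl p(u_n).
\end{equation}
For a large constant $C$ define the connected sets
\[
 \Gamma^+=\{|x|>C(1+|y|)\},\qquad \Gamma^-=\{|y|>C(1+|x|)\}.
\]

\begin{lemma}\label{lem:cones}
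We have $\tl d=d$ and $\sz{h(z)}\asymp\sz z$. If $C$ is large, then
$h(\Gamma^\pm)\subset\tl V^\pm$ and
\begin{equation}\label{eq:phis}
 \tl\varphi_+\circ h=\beta\varphi_+\ \text{ on }\Gamma^+,\qquad
 \tl\varphi_-\circ h=\gamma\varphi_-\ \text{ on }\Gamma^- .
\end{equation}
Moreover, $h$ is holomorphic on $U^+\cap U^-$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:linear}, the two identities in \eqref{eq:phis} hold
near the punctures of $H_c$ and of $f^{-1}(H_c)$ respectively. Let $z\in V^\pm$
be large. On the corresponding curve there is a point $z'$ near the puncture
with $\varphi_\pm(z')=\varphi_\pm(z)$. By Lemma~\ref{lem:leaves}, $z$ and $z'$
lie on one leaf of $\F^\pm$, so $h(z)$ and $h(z')$ lie on one leaf of
$\tl\F^\pm$.

It follows that $\tl G^\pm\circ h-G^\pm$ is constant far out in $V^\pm$. So for
any $z\in U^\pm$ the quantity $\tl d^{\,n}\tl G^\pm(h(z))-d^nG^\pm(z)$ is
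independent of $n$ for large $n$. Hence $\tl d=d$ and $\tl G^\pm\circ h=G^\pm$
on $U^\pm$. Off $U^\pm$ both sides vanish. Now \eqref{eq:size} gives
$\sz{h(z)}\asymp\sz z$.

By \eqref{eq:urec},
$|\tl p(u_0)|\lesssim\sz z+\sz{f^{-1}(z)}\lesssim1+|x|+|y|^d$. So
$|u_0|\lesssim1+|x|^{1/d}+|y|$. On $\Gamma^+$ this bound is
$O(C^{-1/2}|x|)$, while $\sz{h(z)}\asymp|x|$. Hence
$h(\Gamma^+)\subset\tl V^+$ for large $C$. Symmetrically,
$|u_1|\lesssim1+|x|+|y|^{1/d}$, and $h(\Gamma^-)\subset\tl V^-$.

By the first paragraph and Lemma~\ref{lem:leaves}, the continuous function
$(\tl\varphi_+\circ h)/\varphi_+$ on $\Gamma^+$ takes values in the countable
set $\beta\Sr$. So it is constant, and it equals $\beta$ because $\Gamma^+$
contains the end of $H_c$. The same argument works on $\Gamma^-$.

Finally, let $z\in U^+\cap U^-$. Then $f^{\pm n}(z)\in\Gamma^\pm$ for large $n$.
So $\tl\Psi\circ h$ is holomorphic near $z$, where $\tl\Psi$ is as in
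\eqref{eq:Psi}. If $z\notin\crit$, then $\tl\Psi$ is a local biholomorphism at
$h(z)$, so $h$ is holomorphic at $z$. Since $h$ is continuous, Riemann's
extension theorem takes care of $\crit$.
\end{proof}

\begin{lemma}\label{lem:bounded}
We have $\tl a=a$ and $\beta^{d-1}=1$, and $h(z)-\beta z$ is bounded on
$U^+\cup U^-$.
\end{lemma}

\begin{proof}
On all of $U^+\cup U^-$ we have
\begin{equation}\label{eq:two}
 u_1=\beta y_1+O(1+|y_0|),\qquad u_0=\gamma y_0+O(1+|y_1|).
\end{equation}
Indeed, on $\Gamma^+$ the first estimate follows from \eqref{eq:phis} and
\eqref{eq:asym}. Off $\Gamma^+$ it holds because
$|u_1|+|y_1|\lesssim\sz z\lesssim1+|y_0|$. The second estimate is symmetric.

Composing the second estimate with $f^{-1}$ gives
$u_{-1}=\gamma y_{-1}+O(1+|y|)$. Since $\tl a\gamma=a\beta$, the recursions
\eqref{eq:urec} and \eqref{eq:rec} yield
\[
 \tl p(u_0)=\beta(y_1+ay_{-1})+O(1+|y|)=\beta p(y)+O(1+|y|).
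\]
So $u_0=O(1+|y|)$, and $(u_0/y)^d=\beta+O(1/|y|)$ for large $y$. For large $r$
the set $\{(x,y):|y|>r\}$ is connected and lies in $U^+\cup U^-$. Hence there is
a single $d$-th root $\omega$ of $\beta$ such that $u_0=\omega y+O(1)$
everywhere. Composing with $f$ gives $u_1=\omega x+O(1)$.

Now compare with \eqref{eq:two} along the two coordinate axes. This gives
$\omega=\beta$ and $\omega=\gamma$. Therefore $\beta^d=\beta$ and $\tl a=a$.
\end{proof}

\begin{lemma}\label{lem:conn}
The set $U^+\cap U^-$ is connected.
\end{lemma}

\begin{proof}
The set $\Sigma$ is connected and lies in $U^+\cap U^-$. The set $V^-$ is a
union of horizontal disks with boundary in $\Sigma$. By the maximum principle
for $G^+$, every component of the intersection of $U^+$ with such a disk
accumulates on $\Sigma$. So $N=(U^+\cap V^-)\cup\Sigma$ is connected. Finally,
$U^+\cap U^-$ is the increasing union of the sets $f^n(N)$.
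\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Replace $g$ by $z\mapsto g(\beta z)/\beta$ and $h$ by $h/\beta$. Since
$\beta^{d-1}=1$, the polynomial $\tl p$ remains monic and centered. It now
suffices to show that $g=f$ and that $h$ is the identity on $U^+\cap U^-$.

Put $v_n=u_n-y_n$ and $v=v_0$. By Lemmas~\ref{lem:cones} and~\ref{lem:bounded},
$v$ is a bounded holomorphic function on $U^+\cap U^-$. Subtracting
\eqref{eq:rec} from \eqref{eq:urec} gives
\begin{equation}\label{eq:v}
 \tl p(y+v)-p(y)=v_1+a\,v_{-1}.
\end{equation}
The right side is bounded. Since $p$ and $\tl p$ are monic and centered, the
left side is $d\,y^{d-1}v+O(|y|^{d-2})$ for large $y$. So $v=O(1/|y|)$,
uniformly in $x$.

If $y$ stays in a bounded set and $x$ is large, then
$(x,y)\in V^+\cap f(V^-)$. So $v$ extends holomorphically across $x=\infty$. The
function $v(\infty,y)$ is entire and $O(1/|y|)$, so it vanishes by Liouville's
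theorem. Now fix $y$ and let $x\to\infty$. Then $v\to0$. Also
$y_{\pm1}\to\infty$, so $v_{\pm1}\to0$. Equation \eqref{eq:v} gives
$\tl p(y)=p(y)$. Hence $g=f$.

Choose $r>R$ such that $|p(t+w)-p(t)|\ge2|w|$ whenever $|t|>r$ and
$|w|\le\sup|v|$. Suppose that $|y_n(z)|>r$ for all $n\in\Z$, and let
$m=\sup_n|v_n(z)|$. Applying \eqref{eq:v} along the orbit of $z$ gives
$2m\le(1+|a|)m$, so $m=0$. This applies to every $z$ in the open set
\[
 \{|x|>r,\ |y|>r\}\cap f^{-1}(V^+)\cap f(V^-),
\]
which is nonempty because it meets $\Sigma$. By Lemma~\ref{lem:conn}, $v$
vanishes identically. So $h$ is the identity on $U^+\cap U^-$.
\end{proof}

\section*{List of Notations}
\addcontentsline{toc}{part}{List of Notations}

{\small
\begin{tabular}{c|c|p{3.6in}}
\textbf{Notation} & \textbf{Section} & \textbf{Meaning}\\ \hline
$y_n$ & \ref{sec:fol} & The second coordinate of $f^n$.\\
$V^\pm$, $\Sigma$ & \ref{sec:fol} & The two regions at infinity and the set
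separating them.\\
$\varphi_\pm$, $G^\pm$ & \ref{sec:fol} & The B\"ottcher and Green functions.\\
$\F^\pm$, $s^\pm$ & \ref{sec:fol} & The foliations of $U^\pm$ and their slopes.\\
$\crit$ & \ref{sec:fol} & The critical locus.\\
$\Sr$ & \ref{sec:fol} & The roots of unity of order dividing a power of $d$.\\
$P$, $D_c$ & \ref{sec:locus} & A trapping set for $p$, and a disk in it around
the critical point $c$.\\
$\Omega$, $\ell_t$ & \ref{sec:locus} & The slice $y=0$ of $U^+$, and the local
leaves through it.\\
$H_c$ & \ref{sec:locus} & The primary component asymptotic to $y=c$.\\
$X$, $Y$ & \ref{sec:locus}, \ref{sec:hol} & The functions $\varphi_+$ and
$a\,\varphi_-\circ f^{-1}$ on $H_c$.\\
$u_n$ & \ref{sec:rigid} & The second coordinate of $g^n\circ h$.
\end{tabular}}

\end{document}
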